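\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}

\title{Bounding the Binomial Part of a Polynomial Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

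\begin{abstract}
The binomial part $\Bin(I)$ of an ideal $I$ in $K[x_1,\dots,x_n]$ is generated by the monomials and binomials in~$I$. Kreuzer and Walsh showed how to compute it and noted that no degree bound for its generators is known. We prove such a bound for all ideals over all fields. If $I$ is generated by integer polynomials of degree at most~$d$ with coefficients of absolute value at most~$H$, then every reduced Gr\"obner basis of $\Bin(I)$ has degree at most $H^{d^{O(n^3 2^n)}}$. For the proof we first bound exponent lattices in 0-dimensional algebras and then embed an arbitrary affine algebra in a 0-dimensional one of controlled size. The bound is optimal up to the base of the topmost exponential: we construct ideals whose binomial parts need $H^{d^{2^{\Omega(n)}}}$ generators, as well as generators of this degree. It follows that, over every prime field, triply exponential time is both sufficient and necessary for computing $\Bin(I)$.
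\end{abstract}

\keywords{binomial part, degree bound, exponent lattice, complexity}
\subjclass[2020]{Primary 13P10; Secondary 13F65, 68Q17, 68W30.}

\maketitle

\section{Introduction}

Consider the polynomial ring $P=K[x_1,\dots,x_n]$ over a field~$K$. As in~\cite{KW}, a {\it term} is a power product $X^u=x_1^{u_1}\cdots x_n^{u_n}$, a {\it monomial} is a non-zero scalar multiple of a term, and a {\it binomial} is a sum of two monomials with different terms. The monomials and binomials lying in an ideal~$I$ generate its {\it binomial part} $\Bin(I)$. This subideal records the multiplicative relations, up to scalar factors, among the residue classes of the indeterminates. Such relations occur, for instance, in the study of commutative matrix groups (see~\cite{BBCIL}). In this paper we ask how large the generators of $\Bin(I)$ can be and how expensive it is to find them.

Jensen, Kahle and Katth\"an~\cite{JKK} showed how to decide whether an ideal in $\QQ[x_1,\dots,x_n]$ contains a binomial. Their method yields $\Bin(I)$ if $I$ is saturated with respect to $x_1\cdots x_n$. Kreuzer and Walsh~\cite{KW} gave an algorithm for arbitrary ideals, based on cellular decomposition and on exponent lattices in fields. It comes without an estimate for its running time or its output, and they point out that no degree bound for the generators of $\Bin(I)$ is known. Bounds are available for univariate ideals over~$\QQ$ (see~\cite{GRT}) and for exponent lattices in number fields (see~\cite{LvdP,Masser}). For trinomials in place of binomials there is no computable degree bound, by recent work of Boege, Hofer and Kahle~\cite{BHK}. An example from~\cite{JKK} shows that the coefficients have to enter any bound.

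\begin{example}\label{ex:JKK}
Let $H\ge 2$. The ideal $\langle (x-z)^2,\; Hx-y-(H-1)z\rangle$ of $\QQ[x,y,z]$ contains $x^H-yz^{H-1}$, but no binomial of smaller degree.
\end{example}

Our main result, Theorem~\ref{thm:main}, is a degree bound which holds for every ideal over every field. Suppose that $I\subseteq\QQ[x_1,\dots,x_n]$ is generated by polynomials of degree at most~$d$ whose coefficients are integers of absolute value at most~$H$, where $d,H\ge2$. Then every reduced Gr\"obner basis of $\Bin(I)$ has degree at most
$$
H^{d^{\,c\,n^3 2^n}}
$$
with an absolute constant~$c$. Over $\mathbb{F}_p$ the same holds with $H=p$. Over a general field, $n$ is replaced by $n+r$, where $r$ is the number of field elements used to write down the coefficients (see Definition~\ref{def:type}).

The shape of this bound cannot be improved. Given $\varepsilon>0$, for all large $n$ and~$d$ and all $H\ge2$ there are ideals as above such that every system of generators of $\Bin(I)$ has more than
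$$
H^{d^{\,3^{(1/3-\varepsilon)n}}}
$$
elements and contains one of at least this degree. The same is true over~$\mathbb{F}_p$ (see Corollary~\ref{cor:lower}). Thus the worst case is $H^{d^{2^{\Theta(n)}}}$. We do not determine the base of the topmost exponential, which lies between $3^{1/3}$ and~$2$. As a consequence, computing $\Bin(I)$ over a prime field takes triply exponential time, and this is unavoidable. In particular it cannot be done in exponential space, in contrast to the computation of Gr\"obner bases (see~\cite{KM}).

We work upwards from the 0-dimensional case. Section~2 introduces a measure for the size of a 0-dimensional algebra over a rational function field. In Section~3 we bound the exponent lattices of units in such an algebra (see Proposition~\ref{prop:graver}). The argument counts elements in a parallelepiped and needs neither factorizations nor field extensions of known size.

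In Section~4 we embed an arbitrary affine algebra~$A$ in a 0-dimensional algebra of doubly exponential size (see Proposition~\ref{prop:embed}). This single step takes the place of all decompositions of~$I$. We then extend the embedding to $A\otimes_KA$, where every binomial of~$I$ turns into an equation between two power products without scalar factors. This replaces the normalization by roots of determinants used in~\cite{JKK,KW}.

Section~5 combines these results to prove the degree bound. It also contains the resulting Algorithm~\ref{alg:main}, which uses only linear algebra over~$K$. This algorithm serves to settle the complexity of the problem. It is not meant to compete in practice with the implementation described in~\cite{KW}.

The lower bounds are proved in Section~6. There a rewriting system in the style of Mayr and Meyer~\cite{MM} produces a unit of triply exponential order, and this unit forces many generators.

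\section{Sizes of Zero-Dimensional Algebras}

In Sections 2 to~5 we fix a prime field~$k$. We let $\OO=\ZZ$ if $k=\QQ$, and $\OO=k$ otherwise. We also fix an integer $H\ge2$, and in characteristic~$p$ we require $H\ge p$. Let $R=\OO[t_1,\dots,t_s]$ with $s\ge0$, and let $F$ be its quotient field. All algebras are commutative, the zero ring is allowed, and all constants implied by the $O$-notation are absolute.

\begin{definition}
Let $T\ge2$ be an integer.
\begin{enumerate}
\item[(a)] A polynomial in $R$ is \textbf{$T$-bounded} if its degree is at most~$T$ and, in characteristic zero, the absolute values of its coefficients sum to at most~$H^T$.
\item[(b)] An element of $F$ has \textbf{size} $T$ if it is a quotient of two $T$-bounded polynomials. A matrix has size~$T$ if it has at most $T$ rows and columns and its entries have size~$T$.
\item[(c)] An $F$-algebra with a fixed vector space basis has size~$T$ if its dimension is at most~$T$ and its structure constants have size~$T$. An element of the algebra has size~$T$ if its coordinates do.
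\end{enumerate}
\end{definition}

Thus ``size $T$'' always expresses an upper bound.

\begin{lemma}\label{lem:count}
There are at most $H^{T^{2s+2}}$ polynomials in $R$ which have degree at most~$T$ and, in characteristic zero, coefficients of absolute value at most~$H^T$.
\end{lemma}

\begin{proof}
There are at most $(T+1)^s\le T^{2s}$ coefficients, and each of them takes at most $2H^T+1\le H^{T^2}$ values.
\end{proof}

\begin{lemma}\label{lem:linalg}
Let at most $T$ matrices of size $T$ be given.
\begin{enumerate}
\item[(a)] There is $\delta\in R\setminus\{0\}$ such that $\delta$ and the products of $\delta$ with all their entries are $T^{O(1)}$-bounded polynomials.
\item[(b)] Their sum, their product, their minors and the coefficients of their characteristic polynomials have size $T^{O(1)}$, whenever they are defined.
\item[(c)] A solvable linear system of size $T$ has a solution of size $T^{O(1)}$. The kernel of a matrix of size $T$ has a basis of size $T^{O(1)}$.
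\end{enumerate}
\end{lemma}

\begin{proof}
A product of $m$ polynomials which are $T$-bounded is $mT$-bounded, and a sum of at most $2^m$ of them is $(T+m)$-bounded. For~(a), take the product of all denominators. After clearing denominators, each quantity in~(b) is a sum of $2^{T^{O(1)}}$ products of at most $T$ entries, up to signs. Part~(c) follows from~(b) by Cramer's rule.
\end{proof}

\begin{corollary}\label{cor:algebra}
Let $E$ be an $F$-algebra of size $T$, and let $a,b,a_1,\dots,a_m\in E$ have size~$T$, where $m\le T$. The following have size $T^{O(1)}$.
\begin{enumerate}
\item[(a)] The matrix of multiplication by $a$, the sum and the product of $a_1,\dots,a_m$, and, if $b\in aE$, a suitable $h\in E$ with $b=ah$. In particular, this applies to the inverse of a unit~$a$.
\item[(b)] The algebras $E/\langle a_1,\dots,a_m\rangle$ and $E/\Ann(a)$, for suitable bases, and the residue classes of all elements of size~$T$.
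\item[(c)] The direct product of at most $T$ algebras of size~$T$, and the tensor product of two of them.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~(a) follows from Lemma~\ref{lem:linalg}, and (c) is clear. The ideals in~(b) are spanned by $T^{O(1)}$ vectors of size $T^{O(1)}$. Choose a subset of the basis of~$E$ which yields a basis of the quotient. Then the coordinates of a residue class are found by solving a linear system.
\end{proof}

\section{Exponent Lattices in Zero-Dimensional Algebras}

Let $E$ be an $F$-algebra of size $T$ and of dimension~$N$, and let $\Rad(0)$ be its nilradical. The \textbf{exponent lattice} of a tuple $(g_1,\dots,g_m)$ of units is the set of all $a\in\ZZ^m$ with $g_1^{a_1}\cdots g_m^{a_m}=1$. Our aim is to write its elements as sums of short ones. As in~\cite{LS,KW}, we treat the unipotent units in characteristic zero by a logarithm. The first lemma controls its size.

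\begin{lemma}\label{lem:log}
In characteristic zero there is a homomorphism $\ell$ from $E^\times$ to the additive group of~$E$ which is injective on $1+\Rad(0)$ and maps units of size~$T$ to elements of size $T^{O(1)}$.
\end{lemma}

\begin{proof}
The algebra $E\otimes_F\overline F$ is a product of local algebras. The components of a unit~$g$ have the form $\lambda_j(1+n_j)$ with $\lambda_j\in\overline F^\times$ and $n_j$ nilpotent. Let $\ell(g)$ have the components $\log(1+n_j)$. This defines a homomorphism to $E\otimes_F\overline F$ which is injective on $1+\Rad(0)$.

Let $\chi(\theta)$ be the characteristic polynomial of multiplication by~$g$, and let $m_\lambda$ be the multiplicity of its root~$\lambda$. Consider the polynomials $L(\theta)$ of degree less than~$2N$ such that
$$
\chi \text{ divides } \theta L'-1 \qquad\text{and}\qquad \Tr(g^iL(g))=0 \text{ for } 0\le i<N .
$$
The first condition says that $L(\theta)-L(\lambda)\equiv\log(\theta/\lambda)$ modulo $(\theta-\lambda)^{m_\lambda+1}$ for every root~$\lambda$. The second one reads $\sum_\lambda m_\lambda\lambda^iL(\lambda)=0$, and by Vandermonde's determinant it says that $L(\lambda)=0$ for every root. Hence every solution satisfies $L(g)=\ell(g)$. Since $\sum_\lambda(m_\lambda+1)\le2N$, Hermite interpolation gives a solution over~$\overline F$.

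The conditions form a linear system over~$F$ for the coefficients of $L$ and of $(\theta L'-1)/\chi$. So there is a solution over~$F$, and $\ell(g)\in E$. If $g$ has size~$T$, then the system, a suitable solution~$L$, and $L(g)$ have size $T^{O(1)}$.
\end{proof}

The next proof adapts the classical method of estimating the index of a subgroup by counting elements of small height (compare~\cite{LvdP,Masser}).

\begin{proposition}\label{prop:index}
Let $g_0,\dots,g_m\in E^\times$ have size $T$, where $m\le T$. Suppose that a positive power of $g_0$ lies in the group generated by $g_1,\dots,g_m$, and let $g_0^e$ be the first such power. Then $e\le H^{T^{O(s+1)}}$.
\end{proposition}

\begin{proof}
We may assume that $E\ne0$ and $m\ge1$. Write $g_0^e=\prod_{i\ge1}g_i^{c_i}$ and let
$$
\gamma_j=g_0^{\,j}\prod_{i\ge1}g_i^{-\lfloor jc_i/e\rfloor}\qquad\text{for } 0\le j<e .
$$
These $e$ elements are distinct by the minimality of~$e$. They satisfy
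\begin{equation}\label{eq:root}
\gamma_j^{\,e}=\prod_{i\ge1}g_i^{e_{ij}}\qquad\text{with } 0\le e_{ij}<e .
\end{equation}
We count them in two steps.

First we count their residue classes modulo $\Rad(0)$. Choose $T_1=T^{O(1)}$ and $\delta\in R\setminus\{0\}$ such that $\delta$ and the entries of the multiplication matrices $M_i$ of $\delta g_i$ are $T_1$-bounded. Let $\Gamma_j$ be the multiplication matrix of $\delta^m\gamma_j$, and let $\chi_j$ be its characteristic polynomial. By~\eqref{eq:root}, the matrix
$$
\Gamma_j^{\,e}=\prod_{i\ge1}M_i^{e_{ij}}(\delta\Id)^{e-e_{ij}}
$$
is a product of $me$ matrices with $T_1$-bounded entries. So the eigenvalues of~$\Gamma_j$ are integral over~$R$. As $R$ is integrally closed, the coefficients of $\chi_j$ lie in~$R$.

Extend the non-archimedean absolute value $2^{\deg}$ from $F$ to~$\overline F$. The eigenvalues of $\Gamma_j$ have absolute value at most $2^{mT_1}$. Hence the coefficients of $\chi_j$ have degree at most $NmT_1$. In characteristic zero, we also embed $F$ in~$\mathbb{C}$ by sending $(t_1,\dots,t_s)$ to a tuple $\zeta$ of algebraically independent numbers of modulus one. Each of the $me$ factors then has row sum norm at most $NH^{T_1}$. Therefore the eigenvalues of $\Gamma_j$ have modulus at most $(NH^{T_1})^m$, and each coefficient $f\in R$ of $\chi_j$ satisfies $|f(\zeta)|\le2^N(NH^{T_1})^{mN}$. The tuples $\zeta$ are dense in the unit torus. By Cauchy's formula, the integer coefficients of $f$ obey the same bound.

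Lemma~\ref{lem:count} now leaves $H^{T^{O(s+1)}}$ possibilities for~$\chi_j$. There are at most $N$ homomorphisms of $F$-algebras $E\to\overline F$, their kernels intersect in $\Rad(0)$, and each of them maps $\delta^m\gamma_j$ to a root of~$\chi_j$. Hence the elements $\gamma_j$ with a given~$\chi_j$ lie in at most $N^N$ residue classes. Altogether there are at most $H^{T^{O(s+1)}}$ classes.

Next we count the elements $\gamma_j$ in one class. Their quotients lie in $1+\Rad(0)$. In characteristic~$p$, this group is killed by the least power of~$p$ which is at least~$N$, and this power is at most $pN\le HT$. Its intersection with the group generated by $g_0,\dots,g_m$ is generated by $m+1$ elements. So the class contains at most $(HT)^{m+1}$ of the~$\gamma_j$.

In characteristic zero, the elements $\gamma_j$ in one class have distinct logarithms $\ell(\gamma_j)$. By Lemma~\ref{lem:log} there are $T_2=T^{O(1)}$ and $\delta'\in R\setminus\{0\}$ such that $\delta'\ell(g_0),\dots,\delta'\ell(g_m)$ have $T_2$-bounded coordinates. The vector $\delta'\ell(\gamma_j)$ is an integer combination of these, so its coordinates lie in~$R$. By~\eqref{eq:root} it equals $\sum_{i\ge1}(e_{ij}/e)\,\delta'\ell(g_i)$. Thus its coordinates have degree at most~$T_2$ and coefficients of absolute value at most $mH^{T_2}$. Lemma~\ref{lem:count} leaves $H^{T^{O(s+1)}}$ possibilities for this vector.

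Multiplying the bounds from the two steps proves the claim.
\end{proof}

A vector $b\in\mathbb{R}^m$ \textbf{conforms} to $a\in\mathbb{R}^m$ if $b^+\le a^+$ and $b^-\le a^-$ componentwise. Here $a=a^+-a^-$ is the decomposition into non-negative vectors with disjoint supports. We now apply the usual passage from circuits to Graver bases (see~\cite[Chapter~4]{St}).

\begin{proposition}\label{prop:graver}
Let $\Lambda$ be the exponent lattice of $m\le T$ units of size~$T$ in~$E$. Every $a\in\Lambda$ is a sum of vectors in~$\Lambda$ which conform to~$a$ and whose entries have absolute value at most $H^{T^{O(s+1)}}$.
\end{proposition}

\begin{proof}
Denote the units by $g_1,\dots,g_m$. Let $C$ be the cone of all vectors in $\mathbb{R}\Lambda$ whose non-zero entries have the same signs as the corresponding entries of~$a$. It is a pointed rational polyhedral cone. If an extreme ray of~$C$ has support~$S$, then $\mathbb{R}\Lambda\cap\mathbb{R}^S$ is a line. So $\Lambda\cap\ZZ^S=\ZZ c$ for a vector~$c$ on this ray. For $i\in S$, the number $|c_i|$ is the least $e>0$ such that $g_i^e$ lies in the group generated by the $g_j$ with $j\in S\setminus\{i\}$. Hence Proposition~\ref{prop:index} bounds the entries of~$c$.

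By Carath\'eodory's theorem, $a=\sum_l\lambda_lc^{(l)}$ with at most $m$ such vectors $c^{(l)}$ and with $\lambda_l\ge0$. Take $\lfloor\lambda_l\rfloor$ copies of each $c^{(l)}$ and the remainder $\sum_l(\lambda_l-\lfloor\lambda_l\rfloor)c^{(l)}$. All these vectors lie in $\Lambda\cap C$ and sum to~$a$, so they conform to~$a$. The entries of the remainder exceed the bound for the $c^{(l)}$ by a factor of at most~$m$.
\end{proof}

\section{Embedding Affine Algebras}

By a theorem of Malcev~\cite{Malcev}, every affine algebra embeds in a finite dimensional algebra over an extension field. In this section we prove a quantitative version. We fix integers $\nu\ge1$ and $d\ge2$ and put
$$
D=2\,d^{\,2^{\nu+1}} .
$$

Two known facts will be used. The first is Dub\'e's bound~\cite[Corollary~8.3]{Dube}. If an ideal in $m$ indeterminates over a field is generated in degrees at most~$d$, then all its reduced Gr\"obner bases have degree at most $2(d^2/2+d)^{2^{m-1}}$. For $m\le\nu+1$ this is at most~$D$.

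The second is~\cite[Lemma~12.1]{St}. Let $G$ be the reduced Gr\"obner basis of a homogeneous ideal~$J$ for a degree reverse lexicographic ordering with smallest indeterminate~$y$. Dividing the elements of $G$ by~$y$ where possible yields generators of $J:y$. Dividing them by the highest possible power of~$y$ yields generators of $J:y^\infty$.

\begin{lemma}\label{lem:three}
Let $L$ be a field, let $m\le\nu$, and let $J\subseteq L[y_1,\dots,y_m]$ be generated by polynomials $f_1,\dots,f_q$ of degree at most~$d$.
\begin{enumerate}
\item[(a)] Every $f\in J$ has a representation $f=\sum_ja_jf_j$ with $\deg(a_jf_j)\le\deg(f)+D$.
\item[(b)] If $\xi\in L$ and $J:(y_i-\xi)\ne J$, then $J:(y_i-\xi)$ contains a polynomial $f\notin J$ of degree at most~$D$.
\item[(c)] For $\mm=\langle y_1-\xi_1,\dots,y_m-\xi_m\rangle$ with $\xi_i\in L$, we have $(J:\mm)\cap(J+\mm^{\nu D})=J$.
\end{enumerate}
\end{lemma}

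\begin{proof}
After a translation we may assume $\xi=0$ in~(b) and $\xi_1=\dots=\xi_m=0$ in~(c). Let $\hat J\subseteq L[y_0,\dots,y_m]$ be generated by the homogenizations of the~$f_j$.

The two facts show that $\hat J:y_0^\infty=\hat J:y_0^D$. So the homogenization $f^h$ of $f\in J$ satisfies $y_0^Df^h\in\hat J$. Setting $y_0=1$ in a homogeneous representation of this element proves~(a). They also show that $\hat J:y_i$ is generated in degrees at most~$D$. Setting $y_0=1$ maps this ideal onto $J:y_i$, and (b) follows.

For~(c) we use Lazard's approach to local standard bases~\cite{Lazard}. The case $m=0$ is trivial. Suppose that $f\in\mm^{\nu D}$ satisfies $f\notin J$ and $\mm f\subseteq J$. Then $\hat f=y_0^Df^h$ is not in~$\hat J$, but $y_i\hat f\in\hat J$ for $i\ge1$. Use the lexicographic ordering with $y_0$ largest. Let $y_0^eu$ be the leading term of the normal form of~$\hat f$, where $u$ is a term in $y_1,\dots,y_m$. It has the same degree as~$\hat f$ and is not larger than $\LT(\hat f)$. Hence $\deg(u)\ge\nu D$. On the other hand, for each $i\ge1$ some minimal generator of $\LT(\hat J)$ divides $y_iy_0^eu$, but not $y_0^eu$. So the exponent of $y_i$ in~$u$ is less than~$D$. This gives $\deg(u)<\nu D$, a contradiction.
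\end{proof}

\begin{proposition}\label{prop:embed}
Let $F_0=k(t_1,\dots,t_s)$ and $Y=\{y_1,\dots,y_m\}$, where $s+m\le\nu$. Let $J\subseteq F_0[Y]$ be generated by polynomials in $\OO[t_1,\dots,t_s,Y]$ of total degree at most~$d$ whose coefficients, in characteristic zero, have absolute value at most~$H$. Let $F=k(t_1,\dots,t_{s+m})$. Then there is an $F$-algebra~$C$ and an injective homomorphism of $F_0$-algebras $F_0[Y]/J\to C$ such that $C$ and the images of $y_1,\dots,y_m$ have size $D^{O(\nu^2)}$.
\end{proposition}

\begin{proof}
After discarding linearly dependent generators, at most $(d+1)^\nu$ remain. Let $U\subseteq Y$ and $V=Y\setminus U$. Substituting $t_{s+i}$ for each $y_i\in U$ turns the generators into polynomials $f_j\in F[V]$. Let $J_U$ be the ideal they generate.

For each $y_i\in V$ we first construct a non-zero polynomial $g_i\in F[\theta]$ which vanishes at every $\xi\in\overline F$ such that $y_i-\xi$ is a zero divisor modulo $J_U\overline F[V]$. Let $\Phi(\theta)$ be the matrix, in the bases given by the terms, of the linear map
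$$
(f,a_1,a_2,\dots)\longmapsto(y_i-\theta)f+\sum_ja_jf_j,
$$
where $\deg(f)\le D$ and $\deg(a_jf_j)\le2D+1$. Let $\xi$ be an element of an extension field~$L$ of~$F$. By Lemma~\ref{lem:three}(a), the rank of $\Phi(\xi)$ is a constant minus the dimension of
$$
\{f\in L[V]\mid\deg(f)\le D\text{ and }(y_i-\xi)f\in J_UL[V]\}.
$$
If $\xi=\theta$ is transcendental over~$F$, then $y_i-\theta$ is a non-zerodivisor, and this space consists of the elements of $J_UL[V]$ of degree at most~$D$. If $y_i-\xi$ is a zero divisor, the dimension is larger by Lemma~\ref{lem:three}(b). So we can take for $g_i$ any non-zero minor of $\Phi(\theta)$ of the largest possible order. The matrix has $D^{O(\nu)}$ rows and columns, and its entries are $0$, $1$, $-\theta$ or coefficients of the~$f_j$. Thus $g_i$ is $D^{O(\nu)}$-bounded as a polynomial in $t_1,\dots,t_{s+m},\theta$.

Now we define
$$
C_U=F[V]\big/\big(J_U+\langle g_i(y_i)^{\nu D}\mid y_i\in V\rangle\big)
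\qquad\text{and}\qquad C=\prod_{U\subseteq Y}C_U .
$$
The algebra $F[y_i]/\langle g_i^{\nu D}\rangle$ has size $D^{O(\nu)}$, since its structure constants are entries of powers of a companion matrix. The tensor product of these at most $\nu$ algebras has size $D^{O(\nu^2)}$. By Corollary~\ref{cor:algebra}, the same holds for $C_U$, for~$C$, and for the images of the~$y_i$ under the natural map from $A=F_0[Y]/J$ to~$C$.

Suppose that this map has a non-zero kernel. Then the kernel contains an element~$a$ whose annihilator is a prime ideal~$\mathfrak q$ of~$A$. Choose $U\subseteq Y$ which yields a transcendence basis of $A/\mathfrak q$ over~$F_0$. The substitution above makes $\overline F$ a flat $F_0[U]$-algebra, and
$$
\overline A=A\otimes_{F_0[U]}\overline F=\overline F[V]/J_U\overline F[V].
$$
By flatness, the ideal $a\overline A$ is isomorphic to $(A/\mathfrak q)\otimes_{F_0[U]}\overline F$. So it is non-zero and of finite dimension over~$\overline F$. It therefore contains an element $b\ne0$ which is killed by a maximal ideal $\mm=\langle y_i-\xi_i\mid y_i\in V\rangle$. Each $y_i-\xi_i$ is a zero divisor, and hence $g_i(y_i)\in\mm$. Since $a$ vanishes in~$C_U$, we get $b\in a\overline A\subseteq\mm^{\nu D}\overline A$. Lemma~\ref{lem:three}(c) yields $b=0$, a contradiction.
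\end{proof}

To treat all fields at once, we describe the input as follows.

\begin{definition}\label{def:type}
Let $K$ be a field with prime field~$k$. An ideal $I\subseteq K[x_1,\dots,x_n]$ has \textbf{type $(r,d,H)$} if there are $\alpha=(\alpha_1,\dots,\alpha_r)\in K^r$ and polynomials $e_i\in\OO[z_1,\dots,z_r]$ and $f_j\in\OO[z_1,\dots,z_r,x_1,\dots,x_n]$ with the following properties.
\begin{enumerate}
\item[(a)] The $e_i$ generate the ideal of algebraic relations of $\alpha$ over~$k$.
\item[(b)] The polynomials $f_j(\alpha,x_1,\dots,x_n)$ generate~$I$.
\item[(c)] All $e_i$ and $f_j$ have total degree at most~$d$. In characteristic zero their coefficients have absolute value at most~$H$, and in characteristic~$p$ we have $H\ge p$.
\end{enumerate}
\end{definition}

Every ideal over every field has some type, because its generators involve only finitely many coefficients. Over a prime field we can take $r=0$.

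\begin{proposition}\label{prop:tensor}
Let $I$ have type $(r,d,H)$, let $\nu=n+r$, and assume that $K=k(\alpha)$. Let $A=K[x_1,\dots,x_n]/I$. Then $A\otimes_KA$ is a subring of an algebra~$E$ over a rational function field in at most $2\nu$ indeterminates over~$k$ such that $E$ and the elements $x_i\otimes1$ and $1\otimes x_i$ have size $D^{O(\nu^2)}$.
\end{proposition}

\begin{proof}
We may assume that $\alpha_1,\dots,\alpha_s$ is a transcendence basis of~$K$ over~$k$, and we identify it with $t_1,\dots,t_s$. Then $K$ is finite over $F_0=k(t_1,\dots,t_s)$, and $A$ is the quotient of $F_0[z_{s+1},\dots,z_r,x_1,\dots,x_n]$ by the $e_i$ and the~$f_j$. Proposition~\ref{prop:embed} embeds $A$ in an algebra~$C$ over $F_0(\mathbf t)$, where $\mathbf t$ is a tuple of $\nu-s$ new indeterminates. Let $C'$ be a copy of~$C$ over $F_0(\mathbf t')$. Since $K$ is a field, $A\otimes_KA$ embeds in $C\otimes_KC'$.

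The algebra $C$ is a vector space over the field $K\otimes_{F_0}F_0(\mathbf t)=K(\mathbf t)$. Hence $C\otimes_KC'$ is free over $K(\mathbf t)\otimes_KK(\mathbf t')$, which is a localization of $K[\mathbf t,\mathbf t']$ and thus a domain. So $C\otimes_KC'$ embeds in its localization~$E$ at the non-zero elements of $F_0[\mathbf t,\mathbf t']$. To obtain~$E$, we extend the scalars of $C$ and~$C'$ to $F_0(\mathbf t,\mathbf t')$, form the tensor product over this field, and divide by the elements $z_i\otimes1-1\otimes z_i$ for $i>s$. Corollary~\ref{cor:algebra} gives the sizes.
\end{proof}

\section{Bounding and Computing the Binomial Part}

Let $I$ be an ideal in $P=K[x_1,\dots,x_n]$. The pairs of terms which occur in the generators of $\Bin(I)$ can be described without reference to coefficients.

\begin{definition}
A pair $(u,v)\in\NN^n\times\NN^n$ is \textbf{dependent} if $u\ne v$ and the residue classes of $X^u$ and $X^v$ in $P/I$ are linearly dependent over~$K$. A \textbf{minimal} dependent pair is one which is minimal for the componentwise order on~$\NN^{2n}$.
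\end{definition}

\begin{lemma}\label{lem:minimal}
Let $I\ne P$. Every element of a reduced Gr\"obner basis of $\Bin(I)$ has the form $X^u-\lambda X^v$ with $\lambda\in K$ and a minimal dependent pair $(u,v)$.
\end{lemma}

\begin{proof}
The basis consists of terms and binomials by~\cite[Proposition~1.1]{ES}. Write one of its elements as $X^u-\lambda X^v$ with leading term~$X^u$, where we choose $v=0$ if $\lambda=0$. In both cases $X^v\notin\LT(\Bin(I))$, and $(u,v)$ is dependent.

Let $(u',v')\le(u,v)$ be dependent. Then $\Bin(I)$ contains a non-zero linear combination of $X^{u'}$ and~$X^{v'}$. Its leading term is not~$X^{v'}$, since this term divides~$X^v$. So it is~$X^{u'}$, and $u'=u$ because the basis is reduced. Thus $X^u-\lambda'X^{v'}\in\Bin(I)$ for some $\lambda'\in K$. Uniqueness of normal forms gives $\lambda'X^{v'}=\lambda X^v$. Hence $v'=v$ if $\lambda\ne0$, and otherwise $v'=v=0$.
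\end{proof}

We can now prove the main theorem. The idea of separating bounded exponents from invertible indeterminates and of adjoining an auxiliary unit~$h$ comes from the treatment of $(s,t)$-binomial parts in~\cite{KW}.

\begin{theorem}{\bf (A Degree Bound for the Binomial Part)}\label{thm:main}\\
There is an absolute constant $c$ with the following property. Let $K$ be any field, let $I\subseteq K[x_1,\dots,x_n]$ be an ideal of type $(r,d,H)$ with $d,H\ge2$, and let $\nu=n+r$. Then, for every term ordering, the elements of the reduced Gr\"obner basis of $\Bin(I)$ have degree at most
$$
B=H^{d^{\,c\,\nu^32^\nu}} .
$$
\end{theorem}

\begin{proof}
We may assume that $I\ne P$. By Lemma~\ref{lem:minimal} it suffices to bound the minimal dependent pairs. Linear dependence is not affected by extending the base field, so we may assume that $K=k(\alpha)$. Take $E$ from Proposition~\ref{prop:tensor}, and let $\xi_i=x_i\otimes1$ and $\eta_i=1\otimes x_i$. Choose $T=D^{O(\nu^2)}$ with $T>n$ such that $E$ and these elements have size~$T$. Two vectors $f,g$ are linearly dependent if and only if $f\otimes g=g\otimes f$. Hence a pair $(u,v)$ with $u\ne v$ is dependent if and only if
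\begin{equation}\label{eq:dep}
\xi^u\eta^v=\xi^v\eta^u\quad\text{in } E.
\end{equation}

Fix a minimal dependent pair $(u,v)$. Let $\bar u$ and $\bar v$ arise from $u$ and~$v$ by lowering all entries larger than~$T$ to~$T$. Put
$$
a=u-\bar u,\quad b=v-\bar v,\quad Y=\{i\mid a_i+b_i>0\},\quad
\sigma=\xi^{\bar u}\eta^{\bar v},\quad\tau=\xi^{\bar v}\eta^{\bar u}.
$$

The algebra $E$ is a product of local algebras. In each of them, an element is either a unit or has $T$-th power zero. In particular, a power product vanishes in a local factor if and only if it still does after its exponents have been lowered to at most~$T$. Consider a local factor in which $\xi_i$ or~$\eta_i$ is not a unit for some $i\in Y$. This element occurs with an exponent larger than~$T$ on one side of~\eqref{eq:dep}. So both sides vanish in this factor, and therefore $\sigma$ and $\tau$ do. In every other local factor, \eqref{eq:dep} shows that $\tau$ is a multiple of~$\sigma$.

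We draw two conclusions. First, $\tau=\sigma h$ for some $h\in E$. Second, the elements $\xi_i$ and $\eta_i$ with $i\in Y$ are units in $\overline E=E/\Ann(\sigma)$. Let $w_i=\xi_i/\eta_i\in\overline E^\times$ for $i\in Y$. For all $a',b'\in\NN^Y$, the pair $(\bar u+a',\bar v+b')$ satisfies~\eqref{eq:dep} if and only if $\sigma\cdot(\xi^{a'}\eta^{b'}-h\,\xi^{b'}\eta^{a'})=0$, that is, if and only if
\begin{equation}\label{eq:coset}
w^{a'-b'}=h\quad\text{in }\overline E .
\end{equation}
In particular, $h=w^{a-b}$ is a unit in~$\overline E$. Let $\Lambda$ be the exponent lattice of $((w_i)_{i\in Y},h)$. Then \eqref{eq:coset} says that $(a'-b',-1)\in\Lambda$.

By Corollary~\ref{cor:algebra} we can arrange that $\overline E$, the~$w_i$ and $h$ have size $T^{O(1)}$. Proposition~\ref{prop:graver} writes $(a-b,-1)$ as a sum of conforming non-zero vectors in~$\Lambda$ whose entries have absolute value at most $M=H^{T^{O(\nu)}}$. Exactly one summand has the form $(g,-1)$, and all others have last entry zero. If there is no other summand, then $\bar u-\bar v+g=u-v\ne0$, and we put $f=g$. If there is another summand $(g',0)$, we choose $f\in\{g,\,g+g'\}$ such that $\bar u-\bar v+f\ne0$.

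In both cases $f$ conforms to $a-b$, and $(f,-1)\in\Lambda$. So $(\bar u+f^+,\bar v+f^-)$ is a dependent pair which is at most $(u,v)$. By minimality the two pairs are equal. Therefore $X^u$ and $X^v$ have degree at most
$$
n(T+2M)\le H^{D^{O(\nu^3)}}=H^{d^{O(\nu^32^\nu)}} .\qedhere
$$
\end{proof}

With this bound, $\Bin(I)$ can be computed without factoring polynomials, decomposing ideals or computing exponent lattices. We choose $c$ large enough to have $B\ge D$.

\begin{algorithm}{\bf (Computing the Binomial Part by Linear Algebra)}\label{alg:main}\\
Let $K$ be a computable field. Suppose that we are given $(r,d,H)$ and generators $f_1,\dots,f_q$ of degree at most~$d$ of an ideal $I\subseteq P$ of this type. Perform the following steps.
\begin{enumerate}
\item[(1)] Compute the numbers $D$ and $B$ for $\nu=n+r$.
\item[(2)] Compute a reduced row echelon basis of the vector space $W$ spanned by all products $X^uf_j$ of degree at most $B+D$.
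\item[(3)] For every term $X^u$ of degree at most $B$, compute its remainder $\varrho_u$ modulo~$W$.
\item[(4)] Return all $X^u$ with $\varrho_u=0$, and all $X^u-\lambda X^v$ with $u\ne v$ and $\varrho_u=\lambda\varrho_v\ne0$.
\end{enumerate}
These steps compute generators of $\Bin(I)$ using a number of field operations which is polynomial in $q$ and~$B^n$. If $K$ is a prime field and the $f_j$ are as in Definition~\ref{def:type} with $r=0$, the same bound holds for the number of bit operations.
\end{algorithm}

\begin{proof}
By Lemma~\ref{lem:three}(a), a polynomial of degree at most~$B$ lies in~$I$ if and only if it lies in~$W$. So the output is contained in $\Bin(I)$ and spans all monomials and binomials of~$I$ of degree at most~$B$. These generate $\Bin(I)$ by Theorem~\ref{thm:main}. There are at most $(2B+1)^n$ terms of degree at most $B+D$. Gaussian elimination needs polynomially many field operations, and over a prime field it runs in polynomial time.
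\end{proof}

\section{Lower Bounds}

In this last section we show that Theorem~\ref{thm:main} and Algorithm~\ref{alg:main} are essentially optimal. We start with an ideal in five indeterminates whose binomial part is large, but whose generators involve a large power~$\tau^\kappa$. Then we produce this power from generators of small degree.

\subsection*{Units of Large Order}

Let $\kappa$ be a positive integer. If $K$ has characteristic zero, we choose an integer $H\ge2$ and put
$$
\tau=H,\qquad A_\kappa=K[t]/\langle(t-1)^2\rangle,\qquad\theta=1+(t-1)/H^\kappa .
$$
If $K$ has characteristic~$p$, we let $\ell=5$ for $p\ne5$ and $\ell=7$ for $p=5$. We require that $\kappa$ is a power of~$\ell$ and put
$$
\tau=t,\qquad A_\kappa=K[t]/\langle t^\kappa-1\rangle,\qquad\theta=1-t+t^2 .
$$
In both cases $t$ and $\theta$ are units in~$A_\kappa$. In characteristic~$p$ this holds because $\theta$ divides $t^6-1$, the number $\kappa$ is prime to~$6$, and $\theta(1)=1$. Let $M$ be the least positive integer such that $\theta^M$ is a power of~$t$ in~$A_\kappa$. The second part of the next lemma uses an argument of von zur Gathen and Shparlinski~\cite{vzGS}.

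\begin{lemma}\label{lem:order}
In characteristic zero we have $M=H^\kappa$. In characteristic~$p$ we have $M\ge2^m/\kappa$, where $m=\lfloor\sqrt{\kappa/(2p^6)}\rfloor$.
\end{lemma}

\begin{proof}
In characteristic zero, $\theta^j=1+(j/H^\kappa)(t-1)$ and $t^i=1+i(t-1)$. This proves the first claim.

In characteristic~$p$, the element $\theta$ lies in a finite ring, so $M$ exists. Since $\theta^{M\kappa}=1$, it suffices to exhibit $2^m$ distinct powers of~$\theta$. Let $\ell^v\le p^6$ be the exact power of~$\ell$ dividing $p^{\ell-1}-1$. Every integer $a\equiv1\pmod{\ell^v}$ is congruent to a power of~$p$ modulo~$\kappa$. Hence $\theta(t^a)$ is a power of~$\theta$ in~$A_\kappa$. For $m\ge1$, consider the products of the polynomials $\theta(t^a)$ over the subsets of $\{1+i\ell^v\mid0\le i<m\}$. Their degrees are less than $2\ell^vm^2\le\kappa$, so it is enough to compare them in $K[t]$. Given two different subsets, cancel the common factors, and let $a$ be the least remaining element. Modulo $t^{a+1}$, one product is $1-t^a$ and the other one is~$1$.
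\end{proof}

Let $\mathfrak a$ be the kernel of the homomorphism $K[t,y_1,\dots,y_4]\to A_\kappa[y_3,y_4]$ given by $y_1\mapsto\theta y_3$ and $y_2\mapsto\theta y_4$. It is generated by three polynomials $\tau^\kappa f_i-g_i$, where the pairs $(f_i,g_i)$ do not depend on~$\kappa$. In characteristic zero they are
$$
(0,\,(t-1)^2),\qquad(y_1-y_3,\,(t-1)y_3),\qquad(y_2-y_4,\,(t-1)y_4),
$$
and in characteristic~$p$ they are
$$
(1,\,1),\qquad(0,\,y_1-\theta y_3),\qquad(0,\,y_2-\theta y_4).
$$
Let $Q=K[t,t^{-1},y_1,\dots,y_4]$, and let $\psi:Q\to K[y_1,y_2]$ be the substitution $t\mapsto1$, $y_3\mapsto0$, $y_4\mapsto0$.

\begin{lemma}\label{lem:small}
The ideal $\mathfrak aQ$ contains no monomial, and $\psi$ maps its binomials into $\langle y_1,y_2\rangle^M$. Every term $y_1^jy_2^{M-j}$ is the image of a binomial in~$\mathfrak a$.
\end{lemma}

\begin{proof}
The term $t^iy^u$ corresponds to the non-zero element $t^i\theta^{u_1+u_2}y_3^{u_1+u_3}y_4^{u_2+u_4}$ of $A_\kappa[y_3,y_4]$. Let $t^iy^u-\lambda t^jy^v\in\mathfrak aQ$. Setting $t=1$ in~$A_\kappa$ gives $\lambda=1$. Moreover, we have $u_1+u_3=v_1+v_3$ and $u_2+u_4=v_2+v_4$, and $M$ divides $u_1+u_2-v_1-v_2$.

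If $u=v$, then $\psi$ kills the binomial. If $u\ne v$ and $u_3=u_4=0$, then $v_3+v_4=u_1+u_2-v_1-v_2$ is a positive multiple of~$M$, and hence $u_1+u_2\ge M$. The same applies with $u$ and $v$ exchanged. So every term which survives~$\psi$ has degree at least~$M$.

Finally, if $\theta^M=t^i$ with $i\ge0$, then $y_1^jy_2^{M-j}-t^iy_3^jy_4^{M-j}\in\mathfrak a$.
\end{proof}

\begin{example}
Let $K=\QQ$ and $\kappa=1$. Then $\mathfrak a$ is generated by three polynomials of degree two with coefficients of absolute value at most $H+1$. Since $\psi$ maps $\Bin(\mathfrak a)$ onto $\langle y_1,y_2\rangle^H$, the binomial part needs at least $H+1$ generators. So, in addition to the degrees in Example~\ref{ex:JKK}, the number of generators depends on the coefficients.
\end{example}

\subsection*{Counters}

Rewriting systems which count to a doubly exponential number go back to Lipton~\cite{Lipton} and to Mayr and Meyer~\cite{MM}, and Yap~\cite{Yap} reduced the number of indeterminates they need. We use a variant of these constructions and prove the properties that we require. A \textbf{rule} $m\to m'$ is a pair of terms. Applying it forwards replaces a term $m''m$ by $m''m'$, and applying it backwards undoes this. We fix an integer $w\ge2$.

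\begin{definition}
A \textbf{counter of length $N$} consists of two terms $S\ne Z$ and finitely many rules. One rule, written $G\to G'$, has weight~$w$, and all others have weight zero. Let $\CC$ be the set of terms obtained from~$S$ by applying rules in either direction. We require the following.
\begin{enumerate}
\item[(C1)] A sequence of forward applications of total weight~$N$ leads from $S$ to~$Z$.
\item[(C2)] There is a function $\varphi:\CC\to w\ZZ$ with $\varphi(S)=0$ which increases under every forward application by the weight of the rule. In particular, $\varphi(Z)=N$.
\item[(C3)] The only multiple of $S$ in $\CC$ is $S$, and the only multiple of $Z$ in $\CC$ is~$Z$.
\end{enumerate}
\end{definition}

Two indeterminates $S_0$ and $Z_0$, together with the single rule $S_0\to Z_0$, form a counter of length~$w$.

\begin{lemma}\label{lem:cube}
Let a counter of length $N$ be given, and let $a,b,c,q_1,\dots,q_4$ be new indeterminates. Keep the rules of weight zero and replace $G\to G'$ by the rules
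\begin{gather*}
q_1G\to q_1G'b^wc^w,\qquad q_2G\to q_2G',\qquad q_3Gc^w\to q_3G'a^w,\qquad q_4Gc^{2w}\to q_4G',\\
q_1Za\to q_2S,\quad q_2Z\to q_1Zc,\quad q_1Zb\to q_3S,\quad q_3Z\to q_1Zc,\quad q_1Z\to q_4S,
\end{gather*}
where only $q_2G\to q_2G'$ has weight~$w$. With the terms $q_1S$ and $q_4Z$, this is a counter of length~$N^3$.
\end{lemma}

\begin{proof}
Consider the terms $q_j\,m\,a^\alpha b^\beta c^\gamma$ with $m\in\CC$ for which $\alpha+\beta+\gamma$ has the value given in the following table. On them we define $\varphi'$ by the last column.
$$
\begin{array}{c|c|l}
j&\alpha+\beta+\gamma&\qquad\qquad\varphi'\\ \hline
1&2\varphi(m)&N^2(\varphi(m)-\beta)-N\alpha\\
2&2N-1&N^3-N^2\beta-N(\alpha+1)+\varphi(m)\\
3&2N-1&N^3-N^2(\beta+1)-N\alpha+N\varphi(m)\\
4&2N-2\varphi(m)&N^3-N^2\beta-N\alpha
\end{array}
$$
The old rules of weight zero change none of the entries. The first four new rules increase $\varphi(m)$ by~$w$ and preserve the condition in their row. The second one increases $\varphi'$ by~$w$, and the other three preserve it. By~(C3), the last five rules can only pass between terms in which $m$ equals $S$ or~$Z$. Inserting $\varphi(S)=0$ and $\varphi(Z)=N$, we see that they respect the table and preserve~$\varphi'$.

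So this set of terms contains $q_1S$ and is closed under all rules in both directions, and $\varphi'$ proves~(C2). For $j=1$ and $m=S$, and for $j=4$ and $m=Z$, the table forces $\alpha=\beta=\gamma=0$. This proves~(C3).

For (C1), we run the old counter in the presence of~$q_1$ and get from $q_1S$ to $q_1Zb^Nc^N$. Suppose that we have reached $q_1Zb^\beta c^{2N-\beta}$ with $1\le\beta\le N$. One run with~$q_3$ leads to $q_1Za^Nb^{\beta-1}c^{N-\beta+1}$. Then $N$ runs with~$q_2$, each of weight~$N$, lead to $q_1Zb^{\beta-1}c^{2N-\beta+1}$. After $N$ such rounds we are at $q_1Zc^{2N}$ and have collected the weight~$N^3$. One run with~$q_4$ ends at~$q_4Z$.
\end{proof}

\subsection*{Ideals with Large Binomial Parts}

Now we let a counter produce the power $\tau^\kappa$.

\begin{proposition}\label{prop:transfer}
Take a counter of length $N=w\kappa$. Let $P$ be the polynomial ring in its indeterminates and in $t,y_1,\dots,y_4$. Let $I\subseteq P$ be generated by $m-m'$ for the rules $m\to m'$ of weight zero, by $G-\tau G'$, and by $Sf_i-Zg_i$ for $i=1,2,3$. Then every system of generators of $\Bin(I)$ has at least $M+1$ elements, and one of them has degree at least~$M$ in $y_1,y_2$.
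\end{proposition}

\begin{proof}
Define a $K[t,y_1,\dots,y_4]$-linear map $\pi:P\to Q$ on the terms~$m$ in the indeterminates of the counter by
$$
\pi(m)=\tau^{(N-\varphi(m))/w}\ \text{ if } m\in\CC,\qquad\pi(m)=0\ \text{ otherwise.}
$$
By~(C2), it kills all multiples of the generators coming from rules. We have $\pi(Sf_i-Zg_i)=\tau^\kappa f_i-g_i$, and (C3) gives $\pi(m(Sf_i-Zg_i))=0$ for $m\ne1$. Hence $\pi(I)\subseteq\mathfrak aQ$, and $\pi(xI)=0$ for every indeterminate~$x$ of the counter. The last fact shows that $\psi\pi$ maps every system of generators of $\Bin(I)$ to a system of generators of the ideal $\psi\pi(\Bin(I))$ of $K[y_1,y_2]$.

The vector space $\Bin(I)$ is spanned by the monomials and binomials in~$I$, and $\pi$ maps terms to monomials or to zero. So Lemma~\ref{lem:small} yields $\psi\pi(\Bin(I))\subseteq\langle y_1,y_2\rangle^M$. By~(C1) we have $S-\tau^\kappa Z\in I$, and therefore $Z\mathfrak a\subseteq I$. Since $\pi(Z)=1$, the same lemma yields the opposite inclusion. The ideal $\langle y_1,y_2\rangle^M$ needs $M+1$ generators, its non-zero elements have degree at least~$M$, and $\psi\pi$ does not raise the degree in $y_1,y_2$.
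\end{proof}

\begin{theorem}{\bf (Ideals with Large Binomial Parts)}\label{thm:lower}\\
Let $L,h\ge1$ and $w\ge2$. In characteristic~$p$, assume that $w$ is a power of~$\ell$, and let $H=p$. Put $\kappa=w^{3^{Lh}-1}$ and let $n\ge(3L+6)h+7$. Then there is an ideal $I\subseteq K[x_1,\dots,x_n]$ of type $(0,\,4^L+2w,\,H)$, given by $O(4^LLh)$ generators with at most four terms each, such that every system of generators of $\Bin(I)$ has at least $M+1$ elements and contains one of degree at least~$M$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:cube} $Lh$ times to the counter of length~$w$ and obtain one of length $w^{3^{Lh}}=w\kappa$. We call the applications \emph{levels}, and we write $S_i,Z_i,G_i,G_i'$ for the distinguished terms after level~$i$. Each level adds eight rules of weight zero. Every term in~$\CC$ contains exactly one of the four indeterminates $q_j$ of each level, and it does so to the first power.

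To save indeterminates, we group the levels into $h$ blocks of $L$ consecutive levels. We replace a rule of weight zero created at level~$i$ by all rules obtained by multiplying both of its sides by the same product, consisting of one $q_j$ from each higher level of its block. This changes neither $\CC$ nor the possible steps between its elements. Now each side of a rule contains, for each block, either one $q_j$ from every level or none at all. For each block we take two new indeterminates and replace the $4^L$ possible products by the $4^L$ terms of degree $4^L-1$ in these two. Terms of the same degree divide each other only if they are equal. So the result is again a counter of length~$w\kappa$. It has $3Lh+2h+2$ indeterminates and $O(4^LLh)$ rules. Let $I_0\subseteq P_0$ be its ideal from Proposition~\ref{prop:transfer}.

To lower the degrees, we adjoin for $j=1,\dots,h$ four indeterminates which abbreviate $S_{jL}$, $Z_{jL}$, $G_{jL}$ and $G'_{jL}$. Each of these terms is a term of degree $4^L-1$ times the corresponding term for $j-1$, where $G_0=S_0$ and $G_0'=Z_0$. So each abbreviation is defined by a binomial of degree~$4^L$. Let $I$ be generated by $I_0$ and these binomials. Using the abbreviations, we can write the rules with degree at most $1+(4^L-1)+2w$, and the polynomials $Sf_i-Zg_i$ with degree at most~$4$. Thus $I$ has the stated type and the stated number of generators. It involves $(3L+6)h+7$ indeterminates, and we add unused ones to reach~$n$.

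Replacing the abbreviations by their values and the unused indeterminates by~$1$ gives a homomorphism onto~$P_0$. It is the identity on~$P_0$, maps terms to terms, and maps $I$ onto~$I_0$. Hence it maps $\Bin(I)$ onto $\Bin(I_0)$. It does not raise the degree in $y_1,y_2$, so the claim follows from Proposition~\ref{prop:transfer}.
\end{proof}

\begin{corollary}\label{cor:lower}
In each of the following cases there is an ideal $I\subseteq K[x_1,\dots,x_n]$ of type $(0,d,H)$ such that every system of generators of $\Bin(I)$ has more than $H^{d^e}$ elements and contains one of degree at least~$H^{d^e}$.
\begin{enumerate}
\item[(a)] The characteristic is zero, $H\ge2$, $d\ge8$, the number $n$ exceeds an absolute constant, and $e=3^{n/10}$.
\item[(b)] The characteristic is zero, $H\ge2$, the numbers $n$ and $d$ are large in terms of $\varepsilon>0$, and $e=3^{(1/3-\varepsilon)n}$.
\item[(c)] The characteristic is $p$, $H=p$, the numbers $n$ and $d$ are large in terms of $\varepsilon>0$ and~$p$, and $e=3^{(1/3-\varepsilon)n}$.
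\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:lower} with $h=\lfloor(n-7)/(3L+6)\rfloor$ and with the largest admissible~$w$ such that $4^L+2w\le d$. For~(a), take $L=1$. Then $w^4\ge d$, and $M=H^\kappa$ with $\kappa\ge d^{(3^h-1)/4}$. For (b) and~(c), fix $L$ with $L/(3L+6)>1/3-\varepsilon$. For large~$d$ we have $w\ge\sqrt d$. For large~$\kappa$, Lemma~\ref{lem:order} gives $M\ge H^{\kappa^{1/3}}$ in both cases. Finally, $\kappa^{1/3}\ge d^{(3^{Lh}-1)/6}\ge d^e$ for large~$n$.
\end{proof}

We close with the complexity of the problem. The input is a list of polynomials with coefficients in $\ZZ$ or~$\mathbb{F}_p$, written in binary, and $\lambda\ge n$ is its length. The output is a list of generators of $\Bin(I)$. Compressed descriptions of $\Bin(I)$ are not covered by the lower bound.

\begin{corollary}{\bf (The Complexity of Computing the Binomial Part)}\\
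Let $K$ be a fixed prime field. Generators of $\Bin(I)$ can be computed in time $2^{2^{2^{O(\lambda)}}}$. For some $\delta>0$, every algorithm for this task needs time $2^{2^{2^{\lambda^\delta}}}$ and work space $2^{2^{\lambda^\delta}}$ on infinitely many inputs.
\end{corollary}

\begin{proof}
We have $n,\log d,\log H=O(\lambda)$, so Algorithm~\ref{alg:main} gives the upper bound. For the lower bound, use Theorem~\ref{thm:lower} with $L=1$, with fixed $w$ and~$H$, and with $h\to\infty$. The input has length polynomial in~$h$, while by Lemma~\ref{lem:order} the output consists of at least $2^{2^{2^{\Omega(h)}}}$ polynomials. This bounds the time. A halting Turing machine with work space~$\sigma$ makes at most $\lambda\,2^{O(\sigma)}$ steps, which bounds the space.
\end{proof}

\end{document}
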